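\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Ray}{\operatorname{Ray}}

\begin{document}

\title[Steklov eigenvalue sums and complex powers]{Steklov eigenvalue sums and
the powers of one complex trial function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Girouard--Laugesen--Siudeja bound on sums of
Steklov eigenvalues of simply connected planar domains, including its equality
statements. The trial functions are the powers of one complex-valued function
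and their conjugates. Each has exactly the required Rayleigh quotient, so no
averaging over rotations or reflections is needed. The equality case is read
off from the boundary condition, without Weinstock's theorem.
\end{abstract}

\maketitle

\section{\bf Introduction and Results}
\label{sec:intro}

A membrane that carries all its mass on its rim vibrates according to the
Steklov problem
\[
\begin{cases}
\Delta u=0 & \text{in } \Omega,\\
\frac{\partial u}{\partial n}=\sigma q u & \text{on } \Sigma=\partial\Omega .
\end{cases}
\]
As in \cite{GLS16}, throughout the paper $\Omega$ is a bounded planar Lipschitz
domain and the density $q\in L^\infty(\Sigma)$ is positive. The eigenvalues are
written $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$, and the total mass is
$L=\int_\Sigma q\,ds$. The survey \cite{GP17} provides background.

Girouard, Laugesen and Siudeja \cite{GLS16} bounded $(\sigma_1+\dots+\sigma_n)L$
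by its value on the disk times a distortion factor. Their proof averages over a
family of real trial functions. We show that for complex trial functions the
bound comes from evaluating a single integral.

\subsection*{The model case}
On the unit disk $\D$ with $q\equiv1$ one has $\sigma_j=\lceil j/2\rceil$, with
eigenfunctions
\[
1,\ z,\ \overline z,\ z^2,\ \overline z^{\,2},\ \dots
\]
Our plan is to keep this list and replace $z$ by a suitable function $\Phi$ on
$\Omega$.

\subsection*{The distortion factor, and the main result}
Let $f:\D\to\Omega$ be a quasiconformal homeomorphism, so that
$\overline\partial f=\mu\,\partial f$ a.e.\ with $\|\mu\|_\infty<1$. When $\mu$
is a function of the polar angle $\theta$ alone, put $\nu=e^{-2i\theta}\mu$ and
\[
a_0(\theta)=\frac{|1-\nu|^2}{1-|\nu|^2},\qquad
a_1(\theta)=\frac{|1+\nu|^2}{1-|\nu|^2}.
\]
Both functions lie between positive constants. When $f$ has absolutely
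continuous boundary values, the measure $q\,ds$ pulls back to $p\,d\theta$,
where $p(\theta)=q(f(e^{i\theta}))\,|\partial_\theta f(e^{i\theta})|$. Define
\[
g_0=\frac1{2\pi}\int_0^{2\pi}a_0\,d\theta,\qquad
g_1=\frac1{2\pi}\int_0^{2\pi}a_1\Big(\frac{2\pi p}{L}\Big)^{\!2}d\theta,\qquad
g=\sqrt{g_0g_1}.
\]
These are the constants of \cite{GLS16}, and the following is the main theorem
of that paper.

\begin{theorem}[Girouard--Laugesen--Siudeja]\label{th:main}
Let $f:\D\to\Omega$ be quasiconformal, with dilatation depending only on
$\theta$. Suppose $f$ extends to a homeomorphism
$\overline\D\to\overline\Omega$ that is absolutely continuous on the circle, and
that $p\in L^2[0,2\pi]$. Then
\begin{equation}\label{eq:main}
\sum_{j=1}^n C(\sigma_jL)\le\sum_{j=1}^n
C\Big(2\pi g\Big\lceil\frac j2\Big\rceil\Big)
\end{equation}
whenever $n\in\N$ and $C:(0,\infty)\to\R$ is concave and increasing. The two
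sides agree if $\Omega$ is a disk, $q$ is constant and $f$ is complex linear.

Equality statement: if $\sigma_1L=2\pi g$, then $g=1$ and some conformal map of
$\Omega$ onto $\D$ carries $q\,ds$ to a constant multiple of arclength. If
moreover $q\equiv1$, then $\Omega$ is a disk.
\end{theorem}

\subsection*{The trial functions}
Let
\begin{equation}\label{eq:Phi}
\Phi\big(f(re^{i\theta})\big)=r^te^{i\Theta(\theta)},\qquad\text{where}\quad
\Theta(\theta)=\frac{2\pi}{L}\int_0^\theta p,\quad t=\sqrt{g_1/g_0}.
\end{equation}
Since $\Theta(2\pi)=2\pi$, this defines a continuous function on
$\overline\Omega$. Notice that $tg_0=g_1/t=g$, and that $g_1$ is the mean value
of $a_1\Theta'^2$.

\begin{lemma}[Powers of $\Phi$]\label{le:powers}
Under the hypotheses of Theorem~\ref{th:main}, the functions
$1,\Phi,\overline\Phi,\Phi^2,\overline\Phi{}^{\,2},\dots$ belong to
$H^1(\Omega)$. In $L^2(\Sigma,q\,ds)$ they are pairwise orthogonal, each with
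squared norm $L$, and
\[
\int_\Omega|\nabla\Phi^k|^2\,dA=2\pi gk,\qquad k=1,2,\dots
\]
\end{lemma}

The lemma and inequality \eqref{eq:main} are proved in
Section~\ref{sec:powers}, and the equality statement in
Section~\ref{sec:equality}. Section~\ref{sec:spiral}, which is not needed for
the theorem, observes that the same calculation can lower the constant $g$.

\section{\bf Related work, and comparison with the original proof}
\label{sec:comparison}

\subsection*{Prior work}
For simply connected domains, Weinstock \cite{W54} obtained $\sigma_1L\le2\pi$,
and Hersch, Payne and Schiffer \cite{HPS74} obtained $\sigma_jL\le2\pi j$.
Vinokurov \cite{V26} has recently treated the equality cases of the unweighted
bounds on rough domains. Trigonometric functions of the mass parameter $\Theta$
already serve as boundary data in \cite{HPS74}. The map \eqref{eq:Phi}, with
this exponent $t$, is due to Girouard, Laugesen and Siudeja
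\cite[Section~4]{GLS16}. Theirs is the only earlier proof of
Theorem~\ref{th:main} that we know.

\subsection*{How the two proofs differ}
The argument in \cite{GLS16} transplants real eigenfunctions, whose individual
Rayleigh quotients are not known. It therefore follows the averaging method of
Laugesen and Siudeja \cite{LS14}. One derives a transformation law for the
Dirichlet integral of a general function, builds a rotation and a reflection
into each trial function, averages over rotations to separate the variables, and
averages over reflections to remove a mixed term.

Here those steps disappear. The function $\Phi^k$ has modulus depending only on
$r$ and argument depending only on $\theta$. Thus its energy density has no
mixed term, and its variables are already separated. Adding the energies of the
two components of a map is a classical device, found for instance in
\cite{W54}. Keeping the components together as one complex trial function lets
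us treat odd and even $n$ alike.

For the equality statement, \cite{GLS16} proves $g\ge1$ and then invokes
Weinstock's inequality and its equality case. That paper also sketches an
argument based on the boundary condition satisfied by $\Phi$, still taking $g=1$
from Weinstock. We borrow the idea of examining that condition, and find that it
forces $g=1$ by itself.

\section{\bf Complex powers --- Proof of the inequality in
Theorem~\ref{th:main}}
\label{sec:powers}

We rely on two textbook facts, both also used in \cite{GLS16}.

\smallskip
\emph{Quasiconformal change of variable} \cite{LV73}, \cite[Chapter~3]{AIM09}.
The map $f$ is differentiable with positive Jacobian a.e., and the change of
variable formula holds for it. If $h\in H^1(\D)\cap C(\overline\D)$, then
$h\circ f^{-1}\in H^1(\Omega)$, with gradient given a.e.\ by the chain rule.

\smallskip
\emph{Variational principle for sums} \cite{F49}, \cite[p.~98]{B80}.
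If $1,v_1,\dots,v_n\in H^1(\Omega)$ are nonzero and pairwise orthogonal in
$L^2(\Sigma,q\,ds)$, then
\begin{equation}\label{eq:var}
\sum_{j=1}^n\sigma_j\le\sum_{j=1}^n\Ray[v_j],\qquad
\Ray[v]=\frac{\int_\Omega|\nabla v|^2\,dA}{\int_\Sigma|v|^2q\,ds}.
\end{equation}
The $v_j$ may be complex-valued. Indeed, complexifying leaves the spectrum
unchanged, and by min--max the numbers $\sigma_0,\dots,\sigma_n$ are at most the
corresponding eigenvalues of the Dirichlet form on the span of
$1,v_1,\dots,v_n$, whose trace is the right side of \eqref{eq:var}.

\begin{proof}[Proof of Lemma~\ref{le:powers}]
The function $r^{kt}e^{ik\Theta}$ belongs to $H^1(\D)$, since $t>0$ and
$\Theta'=2\pi p/L\in L^2$. Hence $\Phi^k\in H^1(\Omega)$. On $\Sigma$ we have
$\Phi=e^{i\Theta}$, $\overline\Phi=e^{-i\Theta}$ and
$q\,ds=(L/2\pi)\,d\Theta$, so the claims about $L^2(\Sigma,q\,ds)$ are the
orthogonality relations for Fourier series.

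To compute the energy, use $r$ and $\theta$ as coordinates on $\Omega$, by means
of $f$. The Beltrami equation gives
\begin{equation}\label{eq:polar}
f_r=e^{i\theta}(1+\nu)\,\partial f,\qquad
f_\theta=ire^{i\theta}(1-\nu)\,\partial f,
\end{equation}
and so $dA=J\,dr\,d\theta$ with
$J=\Imag(\overline{f_r}f_\theta)=r(1-|\nu|^2)|\partial f|^2$. Inverting the
matrix with columns $f_r,f_\theta$ shows that
\begin{equation}\label{eq:cramer}
\nabla r=-f_\theta^\perp/J,\qquad \nabla\theta=f_r^\perp/J,
\end{equation}
where $\perp$ is the counterclockwise quarter turn. Therefore
\begin{equation}\label{eq:lengths}
|\nabla\log r|^2\,dA=a_0\,\frac{dr}{r}\,d\theta,\qquad
|\nabla\theta|^2\,dA=a_1\,\frac{dr}{r}\,d\theta .
\end{equation}
Now
\[
\nabla\Phi^k=k\Phi^k\big(t\,\nabla\log r+i\,\Theta'\,\nabla\theta\big).
\]
The vectors $\nabla\log r$ and $\nabla\theta$ are real, so taking the squared
modulus produces no cross term, whatever the angle between them. Thus
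\[
\int_\Omega|\nabla\Phi^k|^2\,dA
=k^2\int_0^1r^{2kt}\,\frac{dr}{r}\int_0^{2\pi}(t^2a_0+a_1\Theta'^2)\,d\theta
=\pi k\Big(tg_0+\frac{g_1}{t}\Big)=2\pi gk. \qedhere
\]
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:main}]
Write $x_j=\sigma_jL$ and $y_j=2\pi g\lceil j/2\rceil$. Take $v_1,v_2,\dots$ to
be $\Phi,\overline\Phi,\Phi^2,\overline\Phi{}^{\,2},\dots$. The lemma says
$\Ray[v_j]=y_j/L$, and so \eqref{eq:var} gives
\[
x_1+\dots+x_m\le y_1+\dots+y_m\qquad\text{for every } m.
\]

The passage to general $C$ is the usual summation by parts from majorization
theory (cf.\ \cite[\S3.17]{HLP52}). Let $c_j$ be the right derivative of $C$ at
$y_j$ for $j\le n$, and let $c_{n+1}=0$. Then $c_1\ge\dots\ge c_{n+1}$, and by
concavity
\[
\sum_{j=1}^n\big(C(x_j)-C(y_j)\big)\le\sum_{j=1}^nc_j(x_j-y_j)
=\sum_{m=1}^n(c_m-c_{m+1})\sum_{j=1}^m(x_j-y_j)\le0 .
\]

For a disk with constant $q$ and complex linear $f$, we have $\nu=0$ and $p$
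constant. Then $g=1$ and $\sigma_jL=2\pi\lceil j/2\rceil$, so that equality
holds.
\end{proof}

\section{\bf The boundary condition --- Proof of the equality statement}
\label{sec:equality}

\begin{proof}[Proof of conformal equivalence]
Suppose $\sigma_1L=2\pi g$. By Lemma~\ref{le:powers}, $\Phi$ minimizes the
Rayleigh quotient among functions orthogonal to the constants. Hence it is an
eigenfunction:
\[
\int_\Omega\nabla\Phi\cdot\nabla\psi\,dA=\sigma_1\int_\Sigma\Phi\psi\,q\,ds
\qquad\text{for all real } \psi\in H^1(\Omega).
\]
Choose $\psi=r^m\eta(\theta)$, with $m\ge1$ and $\eta$ smooth and
$2\pi$-periodic. Formulas \eqref{eq:polar} and \eqref{eq:cramer} supply the
companion to \eqref{eq:lengths}, namely
\begin{equation}\label{eq:b}
\nabla\log r\cdot\nabla\theta\,dA=b\,\frac{dr}{r}\,d\theta,\qquad
b=\frac{-2\Imag\nu}{1-|\nu|^2}.
\end{equation}
Since $\sigma_1p=g\Theta'$, integrating out $r$ turns the eigenfunction equation
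into
\[
\frac1{t+m}\int_0^{2\pi}e^{i\Theta}
\big[m\eta\,(ta_0+ib\Theta')+\eta'\,(tb+ia_1\Theta')\big]\,d\theta
=\int_0^{2\pi}e^{i\Theta}\eta\,g\Theta'\,d\theta .
\]
Let $m\to\infty$. As $\eta$ is arbitrary, we arrive at the boundary condition
\begin{equation}\label{eq:bc}
ta_0+ib\Theta'=g\Theta'\qquad\text{a.e.}
\end{equation}

The real part of \eqref{eq:bc} says $\Theta'=ta_0/g>0$, and then the imaginary
part says $b=0$. So $\nu$ is real, and $a_0=(1-\nu)/(1+\nu)=1/a_1$. It follows
that $a_1\Theta'^2=(t/g)\Theta'$, and taking mean values gives $g_1=t/g$. But
$g_1=tg$, and so $g=1$.

Now \eqref{eq:polar} reads $f_\theta=ira_0f_r$, so by \eqref{eq:cramer},
\[
\nabla\Theta=ta_0\nabla\theta=(t\,\nabla\log r)^\perp .
\]
These are the Cauchy--Riemann equations for $\log\Phi$. Thus
$\overline\partial\Phi=0$ a.e., and $\Phi\in H^1(\Omega)$ is holomorphic by
Weyl's lemma. Because $\Theta$ is strictly increasing, $\Phi$ is a homeomorphism
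of $\overline\Omega$ onto $\overline\D$. It carries $q\,ds$ to
$(L/2\pi)\,d\Theta$, and hence is the desired conformal map.
\end{proof}

\begin{remark}\rm
We have also recovered the pointwise conditions attached to $g=1$ in
\cite[Lemma~1.1]{GLS16}: the function $e^{-2i\theta}\mu$ is real and $p/a_0$ is
constant. When the Beltrami equation holds on the circle, $p/a_0$ equals
$(q\circ f)|f_r|$ there.
\end{remark}

\begin{proof}[Proof that $\Omega$ is a disk when $q\equiv1$]
The conformal map $F=\Phi^{-1}$ now traverses $\Sigma$ at constant speed
$c=L/2\pi$. For small $\e>0$, the function
\[
h_\e(z)=\frac{F(e^{i\e}z)-F(z)}{i\e z}
\]
is holomorphic in $\D$, and is continuous and zero-free on $\overline\D$ since
$F$ is injective and $F'(0)\ne0$. So $\log|h_\e|$ is the Poisson integral of its
boundary values. On the circle, $|h_\e|/c$ is the ratio of a chord of $\Sigma$
to its arc. This ratio is at most $1$, is uniformly bounded away from $0$
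because $\Sigma$ is Lipschitz, and tends to $1$ a.e.\ as $\e\to0$. Bounded
convergence gives $|F'|=\lim|h_\e|=c$ throughout $\D$. Therefore $F'$ is
constant and $\Omega$ is a disk.
\end{proof}

The quotient $h_\e$ is a standard tool in the boundary theory of conformal maps
\cite{P92}. It is used here because a bare appeal to the maximum principle for
$\log|F'|$ would need more smoothness. Keldysh and Lavrentiev \cite{KL37} found
non-circular domains with rectifiable boundary for which $|F'|$ is constant
a.e.\ on the circle.

\section{\bf Remarks on spiral trial functions}
\label{sec:spiral}

Nothing in Section~\ref{sec:powers} requires the exponent of $r$ to be real. For
$\tau>0$ and $\beta\in\R$, the function $\Psi=r^{\tau+i\beta}e^{i\Theta}$ has
the same boundary values as $\Phi$. By \eqref{eq:lengths} and \eqref{eq:b},
\[
\int_\Omega|\nabla\Psi^k|^2\,dA
=\frac{\pi k}{\tau}\big((\tau^2+\beta^2)g_0+2\beta g_2+g_1\big),\qquad
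g_2=\frac1{2\pi}\int_0^{2\pi}b\,\Theta'\,d\theta .
\]
Since $a_0a_1=1+b^2$, the inequalities of Cauchy--Schwarz and Jensen give
\[
g\ge\frac1{2\pi}\int_0^{2\pi}\sqrt{1+b^2}\;\Theta'\,d\theta\ge\sqrt{1+g_2^2}.
\]
Hence $g_*=\sqrt{g^2-g_2^2}$ satisfies $1\le g_*\le g$. With $\beta=-g_2/g_0$
and $\tau=g_*/g_0$, the energy of $\Psi^k$ equals $2\pi g_*k$. Thus
\eqref{eq:main} remains true with $g_*$ in place of $g$.

The gain can be strict. Take $\Omega=\D$, $q\equiv1$ and $f(z)=z|z|^{i\kappa}$
with $\kappa$ real. Then $a_0=1$, $a_1=1+\kappa^2$ and $b=-\kappa$, so that
$g=\sqrt{1+\kappa^2}$ while $g_*=1$.

\end{document}
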